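\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\mT}{\mathcal T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}

\title{The Isomorphism Problem for Continuous Fields\\ of Doplicher-Roberts Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

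\begin{document}
\maketitle

\begin{abstract}
Let $e,f$ be objects in the extension of an arbitrary strict tensor C*-category over a compact Hausdorff space. Assume that each of their fibers has a tensor power containing the identity object twice. It is shown that the associated continuous fields of Doplicher-Roberts algebras are isomorphic, compatibly with tensoring on the left, if and only if $e$ and $f$ generate the same subcategory and $1-[e]$, $1-[f]$ differ by a unit of its Grothendieck ring. Examples show that ``twice'' cannot be replaced by ``once''. The result contains Dadarlat's classification of the C*-algebras of vector bundles of rank at least two and Gabe's classification of quasi-free actions of finite groups, and extends both to compact quantum groups. For categories with conjugates, under further hypotheses, a complete $K$-theoretic invariant is also given for isomorphism of the fields with no compatibility required.
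\end{abstract}

\section{Introduction.}

The duality theory of Doplicher and Roberts \cite{DR} attaches a C*-algebra $\mO_\rho$, the DR-algebra, to every object $\rho$ of a strict tensor C*-category $\mC$. Vasselli \cite{V} considered the extension $\mC^\Omega$ of $\mC$ over a compact Hausdorff space $\Omega$, whose objects are the projections $e\in C(\Omega,(\rho,\rho))$. His main theorem says that $\mO_e$ is a locally trivial continuous field with fibers $\mO_{e_\om}$, and that unitarily equivalent objects give isomorphic fields. He observed that the converse of the second assertion fails, and asked which vector bundles have isomorphic DR-algebras. Our purpose is to replace unitary equivalence in that theorem by a sharp $K$-theoretic condition, with no restriction on $\mC$ or $\Omega$.

Two earlier results are closest to ours. Dadarlat \cite{D1} proved that vector bundles $\mE,\mF$ of rank at least two over a compact metrizable space give isomorphic fields exactly when $1-[\mE]$ and $1-[\mF]$ differ by a unit of $K^0(\Omega)$. Gabe \cite{G1} found the analogous criterion, in the representation ring, for conjugacy of quasi-free actions of a finite group on a Cuntz algebra, with partial results for compact groups (see also \cite{I}). These proofs rest on classification theorems for nuclear purely infinite algebras, due to Kirchberg and to Gabe and Szab\'o \cite{GS}. A general DR-algebra need not be separable, nuclear or simple, and we construct the isomorphisms directly.

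Section 2 describes the isomorphisms to be classified. They are those compatible with tensoring on the left by objects of the category, and we call them module isomorphisms. All the isomorphisms supplied by the main theorem of \cite{V} are of this kind. For vector bundles, so is every isomorphism of fields.

Section 3 concerns our only hypothesis. An object is called ample if one of its tensor powers contains $\iota\oplus\iota$. For a vector bundle this means that the rank is at least two. We show that the canonical endomorphism of an ample object moves suitable isometries to almost orthogonal ones.

Section 4 contains the main result (Thm.~\ref{main}). Objects $e,f$ of $\mC^\Omega$ with ample fibers give module isomorphic fields if and only if they generate the same subcategory and
\[
1-[e]=h\,(1-[f])
\]
for an invertible element $h$ of its Grothendieck ring. In fact we prove this in every strict tensor C*-category (Thm.~\ref{general}). We deduce a classification of quasi-free coactions of compact quantum groups on fields of Cuntz algebras (Cor.~\ref{qg}), and show by examples that the theorem is false without ampleness.

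Section 5 treats arbitrary isomorphisms of fields. There $\mC$ has conjugates and simple identity object, and the fibers are non-invertible objects which generate their conjugates. We give a complete invariant when $\Omega$ is connected, metrizable and finite dimensional, and for every connected $\Omega$ when $\mC$ is a fusion category (Thm.~\ref{plain}).

Several of our tools come from classification theory. Reducing uniqueness of morphisms to a coboundary problem is R{\o}rdam's method \cite{R}. He solves that problem with Rokhlin towers; we use instead the familiar device of averaging along an orbit. The direct sum trick for a subdivided homotopy, and the use of Cuntz's picture of $K_0$ inside a sequence algebra, come from the work of Lin, Phillips and Kirchberg (see \cite{LP,G2}). The intertwining argument is Elliott's \cite{E}.

\section{Preliminaries.}

Throughout, $\mT$ and $\mC$ are small strict tensor C*-categories closed for subobjects and finite direct sums. Adding direct sums changes no DR-algebra. Nothing is assumed about the commutative C*-algebra $(\iota,\iota)$ of the identity object. We write $\times$ for the tensor product of arrows, and $\sigma\prec\tau$ if the space $(\sigma,\tau)$ of arrows from $\sigma$ to $\tau$ contains an isometry.

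The full subcategory of subobjects of finite direct sums of powers $e^r$, $r\geq0$, is denoted by $\gen e$, and its Grothendieck ring by $K_0\gen e$. As in \cite{V}, when forming $\mO_e$ we assume that $t\mapsto t\times1_e$ is isometric. This is automatic if $\iota\prec e^n$ for some $n\geq1$.

\subsection{DR-Categories and Module Morphisms.}

For objects $\sigma,\tau$ of $\mT$ consider
\[
\bigoplus_{k\in\bZ}\ \varinjlim_r\,(\sigma e^r,\tau e^{r+k}),
\]
with connecting maps $t\mapsto t\times1_e$. These are the spaces of arrows of a *-category. For $\sigma=\tau$ we get a $\bZ$-graded C*-algebra in the sense of \cite{DR}. It has a unique C*-norm which extends the norm in degree zero and is invariant under the circle action. By uniqueness, this is the largest C*-seminorm.

Completing, we obtain a C*-category $\mO(e)\supset\mT$ with the same objects as $\mT$ and spaces of arrows $(\sigma,\tau)_e$. We have $(\iota,\iota)_e=\mO_e$. Every *-functor from the uncompleted category to a C*-category extends to $\mO(e)$. In particular $t\mapsto1_\pi\times t$ is defined on $\mO(e)$ for each object $\pi$, and
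\begin{equation}\label{inter}
(a\times1_\tau)(1_\pi\times t)=(1_{\pi'}\times t)(a\times1_\sigma),
\qquad a\in(\pi,\pi'),\ t\in(\sigma,\tau)_e .
\end{equation}

The arrow $1_e\in(e\,e^0,\iota\,e^1)$ defines a unitary $U_e\in(e,\iota)_e$ of degree one. The canonical endomorphism of $\mO_e$ is $\widehat e(x)=U_e(1_e\times x)U_e^*$.

\begin{defn}
A module morphism $\Phi:\mO(e)\to\mO(f)$ is a C*-functor which is the identity on $\mT$ and satisfies $\Phi(1_\pi\times t)=1_\pi\times\Phi(t)$ for all $\pi$ and $t$. If it is invertible, it is called a module isomorphism.
\end{defn}

A module morphism restricts to a unital morphism $\mO_e\to\mO_f$ fixing $(\iota,\iota)$. For $\mT=\mC^\Omega$ the restriction is therefore a morphism of continuous fields.

\begin{lem}\label{univ}
The map $\Phi\mapsto\Phi(U_e)$ is a bijection from the module morphisms $\mO(e)\to\mO(f)$ onto the unitaries of $(e,\iota)_f$.
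\end{lem}

\begin{proof}
Given a unitary $W\in(e,\iota)_f$, put $W^{(0)}=1_\iota$ and $W^{(r+1)}=W^{(r)}(1_{e^r}\times W)$. Send the class of $t\in(\sigma e^r,\tau e^s)$ to
\begin{equation}\label{formula}
(1_\tau\times W^{(s)})\,t\,(1_\sigma\times W^{(r)})^* .
\end{equation}
By (\ref{inter}) this is unchanged when $t$ is replaced by $t\times1_e$. The assignment preserves composition, involution and left tensoring, fixes $\mT$, and sends $U_e$ to $W$. For $f=e$ and $W=U_e$, expression (\ref{formula}) is the class of $t$ itself. This gives uniqueness.
\end{proof}

For a unitary $u\in(e,f)$, the choice $W=U_fu$ gives the isomorphism of \cite{V}.

By the lemma, $d(\Phi,\Phi')=\|\Phi(U_e)-\Phi'(U_e)\|$ is a complete metric on module morphisms. By (\ref{formula}), convergence for $d$ is pointwise norm convergence. Since $d(\Psi\Phi,\Psi\Phi')\leq d(\Phi,\Phi')$, composition is jointly continuous.

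A unitary $v\in\mO_f$ defines the module automorphism
\[
\Ad_v(t)=(1_\tau\times v)\,t\,(1_\sigma\times v)^*,\qquad t\in(\sigma,\tau)_f .
\]
We write $\Phi\approx\Phi'$ if $\Phi'$ is a limit of morphisms $\Ad_v\Phi$. This is an equivalence relation. It is compatible with composition, because $\Psi\,\Ad_v=\Ad_{\Psi(v)}\Psi$.

\begin{lem}[Elliott's intertwining]\label{elliott}
Let $\Phi:\mO(e)\to\mO(f)$ and $\Psi:\mO(f)\to\mO(e)$ be module morphisms with $\Psi\Phi\approx\id$ and $\Phi\Psi\approx\id$. Then there is a module isomorphism $\mO(e)\to\mO(f)$.
\end{lem}

\begin{proof}
Put $\Theta_1=\Phi$. We choose $\Theta_{n+1}$ inductively, of the form $\Ad_v\Psi$ for odd $n$ and $\Ad_v\Phi$ for even $n$. The choice of $v$ can bring $\Theta_{n+1}\Theta_n$ arbitrarily close to the identity. So we may require $d(\Theta_{n+1}\Theta_n,\id)<2^{-n}$ and, for $n\geq2$, $d(\Theta_{n+1}\Theta_n\Theta_{n-1},\Theta_{n-1})<2^{-n}$. Then
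\[
d(\Theta_{n+1},\Theta_{n-1})\leq d(\id,\Theta_n\Theta_{n-1})+2^{-n}<3\cdot2^{-n}.
\]
The odd and the even subsequences converge, and their limits are mutually inverse.
\end{proof}

\subsection{$K$-Theory.}

Let $B$ be a unital C*-algebra which is properly infinite, i.e.\ contains two isometries with orthogonal ranges. Call a projection in a matrix algebra over $B$ \emph{large} if it has a subprojection equivalent to $1$. Equivalently, it is full and properly infinite.

We shall use \emph{Cuntz's theorem} \cite[\S1]{C}: every element of $K_0(B)$ is the class of a large projection in $B$, and large projections with the same class are equivalent. Also, if $p\in B$ is large, every element of $K_1(B)$ is represented by a unitary of $pBp$, since $p$ dominates the unit of each $M_n(B)$.

Fix an object $f$. Let $A$ and $Q_f$ be the C*-completions of the algebras of finitely supported matrices indexed by the objects of $\gen f$, with entries in $(\sigma,\tau)$ and in $(\sigma,\tau)_f$ respectively. Then $K_0(A)=K_0\gen f$. All powers of $f$ are equivalent to $\iota$ in $\mO(f)$, so $\mO_f$ is a full corner of $Q_f$, and we identify their $K$-groups.

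Let $K(f)$ be Karoubi's relative group of the inclusion $i_f:A\to Q_f$ (see \cite[II.2--3]{Kar} and \cite[\S2]{H}). Its elements are the classes $\{w\}$ of unitaries $w\in(\sigma,\tau)_f$, with $\sigma,\tau\in\gen f$, modulo homotopy, stabilization and composition with unitaries of $\gen f$. The class is additive under direct sums and under composition. There is a natural exact sequence
\begin{equation}\label{seq}
K_1(A)\xrightarrow{\ i_f\ }K_1(\mO_f)\xrightarrow{\ j\ }K(f)\xrightarrow{\ \nu\ }K_0\gen f\xrightarrow{\ i_f\ }K_0(\mO_f),
\end{equation}
where $j[u]=\{u\}$ and $\nu\{w\}=[\tau]-[\sigma]$. The relative group is defined in the same way for any morphism of C*-algebras. For a surjection it is $K_0$ of the kernel (excision).

By (\ref{inter}), the formula $[\pi]\{w\}=\{1_\pi\times w\}$ makes $K(f)$ a left $K_0\gen f$-module, and $\nu$ is linear. If $\gen e=\gen f$, module morphisms induce linear maps $K(e)\to K(f)$. The next statement is a relative form of Pimsner's exact sequence; compare \cite{AR}.

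\begin{prop}\label{free}
$K(f)$ is the free left $K_0\gen f$-module on $\{U_f\}$, and $\nu(h\{U_f\})=h(1-[f])$.
\end{prop}

\begin{proof}
The formula for $\nu$ is immediate. Let $X$ be the Hilbert $A$-module obtained by completing the finitely supported matrices with entries $x_{\tau\sigma}\in(\sigma,\tau f)$. Let $a\in A$ act on the left through $a\times1_f$. This action is injective.

Let $x_\tau\in X$ have the single entry $1_{\tau f}$, in row $\tau$ and column $\tau f$. Then $1_\tau\in A$ acts as the rank one operator $\theta_{x_\tau,x_\tau}$, so $A$ acts by compact operators. The map $x\mapsto((1_\tau\times U_f)x_{\tau\sigma})$ is a covariant representation of $X$. It is injective on $A$, admits a gauge action, and generates $Q_f$ by (\ref{formula}). By gauge-invariant uniqueness \cite[\S6]{Kat}, $Q_f$ is the Cuntz-Pimsner algebra of $X$.

Thus $Q_f=T_X/I$, where $T_X$ is the Toeplitz algebra and $I$ is the algebra of compact operators on the Fock module. Both the inclusion $A\to T_X$ and the map $\varphi_0:A\to I$ onto the vacuum corner induce isomorphisms in $K$-theory (\cite{P}, \cite[\S8]{Kat}). By the five lemma and excision, $K(f)\cong K_0(I)\cong K_0(A)$.

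The unitary $1_\tau\times U_f$ lifts to the creation operator $T$ of $x_\tau$, which satisfies $T^*T=1_{\tau f}$ and $1_\tau-TT^*=\varphi_0(1_\tau)$. Hence, up to a global sign, the isomorphism sends $[\tau]\{U_f\}$ to $[\tau]$.
\end{proof}

\section{Ample Objects.}

\begin{defn}
An object $e$ is ample if $\iota\oplus\iota\prec e^n$ for some $n\geq1$.
\end{defn}

The same relation then holds for every multiple of $n$, and $\mO_e$ is properly infinite. The next lemma covers the usual objects of duality theory, including every non-zero, non-invertible object of a fusion category. See \cite{LR} for conjugates and the dimension $d(\rho)$.

\begin{lem}\label{rec}
Suppose that $\mC$ has conjugates and $(\iota,\iota)=\bC$. If $d(\rho)>1$ and $\overline\rho\in\gen\rho$, then $\rho$ is ample.
\end{lem}

\begin{proof}
Suppose first that $\rho$ is reducible. Take orthogonal minimal projections $p_1,p_2\in(\rho,\rho)$, with ranges $\rho_1,\rho_2$. We have $\iota\prec\rho_i\overline\rho_i$ and $\overline\rho_i\prec\rho^{k_i}$ for some $k_i$. So there are isometries $s_i\in(\iota,\rho^{k_i+1})$ with range under $p_i\times1$. Tensor powers of $s_1$ and $s_2$ of equal length have orthogonal ranges.

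If $\rho$ is irreducible, some power of $\rho$ contains $\rho\overline\rho$. This object is reducible and self-conjugate, hence ample by the first case.
\end{proof}

In an extension category our conditions can be checked on the fibers.

\begin{lem}\label{fibers}
Let $e,g$ be objects of $\mC^\Omega$.
\begin{itemize}
\item[\rm(1)] $g\in\gen e$ if and only if $g_\om\in\gen{e_\om}$ for every $\om$.
\item[\rm(2)] $e$ is ample if and only if every $e_\om$ is ample.
\end{itemize}
\end{lem}

\begin{proof}
The conditions on the fibers are clearly necessary. For the converses, recall that objects of $\mC^\Omega$ are locally equivalent to constant ones \cite[\S3]{V}. Below, $\Omega_1,\dots,\Omega_L$ are sufficiently small closed sets whose interiors cover $\Omega$. The functions $\chi_j\geq0$ are supported in these interiors and satisfy $\sum\chi_j^2=1$.

(1) Over $\Omega_j$ there is an isometry $t_j$ from $g$ into a sum of powers of $e$. The column $(\chi_jt_j)_j$ is an isometry over $\Omega$.

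(2) For a common $n$ there are isometries $s_{j1},s_{j2}\in(\iota,e^n)$ over $\Omega_j$ with orthogonal ranges. Put $a_j=s_{j1}\times s_{j1}$ and $b_j=s_{j1}\times s_{j2}$. Over $\Omega_i\cap\Omega_j$ we have $a_i^*b_j=x_1x_2$, where $x_l=s_{i1}^*s_{jl}$. These elements lie in the commutative algebra $(\iota,\iota)$, and $|x_1|^2+|x_2|^2\leq1$. Hence $\|a_i^*b_j\|\leq1/2$.

Let $w_{jl}$ be the tensor product of $2L$ factors, indexed by $\{1,\dots,L\}\times\{1,2\}$, in which the factor at $(j,l)$ is $b_j^{\times m}$ and all the others are $a_j^{\times m}$. For distinct pairs of indices, $\|w_{ik}^*w_{jl}\|\leq2^{-m}$. So the globally defined arrows $S_l=\sum_j\chi_jw_{jl}$ satisfy
\[
\|S_k^*S_l-\delta_{kl}\|\leq L^22^{-m}.
\]
For large $m$, polar decomposition of $(S_1,S_2)$ gives an isometry from $\iota\oplus\iota$ into a power of $e$.
\end{proof}

Call a unital endomorphism $\la$ of a C*-algebra $B$ \emph{wandering} if for all $N\geq1$ and $\eps>0$ there is an isometry $s\in B$ with $\|s^*\la^k(s)\|\leq\eps$ for $1\leq k\leq N$.

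\begin{prop}\label{wander}
If $e$ is ample, the canonical endomorphism $\la=\widehat e$ of $\mO_e$ is wandering.
\end{prop}

\begin{proof}
Regard $C(Z)=(\iota,\iota)$, $F_k=(e^k,e^k)$ and $H_m=(\iota,e^m)$ as subspaces of $\mO_e$. The algebra $F_k$ commutes with $\la^k(\mO_e)$. Both $C(Z)$ and $\la^k(C(Z))$ are central in $F_k$, so that $F_k$ is a $C(Z\times Z)$-algebra. For $s\in H_m$ we have $s^*F_ms\subset C(Z)$, and $sx=\la^m(x)s$ for all $x\in\mO_e$.

For $s,t\in H_m$ put $c_k(s,t)=s^*\la^k(t)\in F_k$. If also $s',t'\in H_{m'}$, then
\begin{equation}\label{mult}
c_k(ss',tt')=s'^*c_k(s,t)\la^k(t')=c_k(s',t')\,c_k(s,t).
\end{equation}
Fix $N$. Choose a multiple $n$ of $N!$ and isometries $s_1,s_2\in H_n$ with orthogonal ranges. In what follows $1\leq k\leq N$.

\emph{Step 1. The isometries $a=s_1^4$ and $b=s_1^2s_2s_1$ satisfy $\|c_k(a,b)\|\leq1/2$.}
Put $x_j=c_k(s_1,s_j)$ and $y_j=c_k(s_1s_1,s_js_1)=s_1^*x_j\la^k(s_1)$. Then $x_1x_1^*+x_2x_2^*\leq1$. Hence the functions $g_j=s_1^*x_jx_j^*s_1\in C(Z)$ satisfy $g_1+g_2\leq1$, and $y_jy_j^*\leq g_j$. By (\ref{mult}), $c_k(a,b)=y_2y_1$. Since $g_1$ is central in $F_k$,
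\[
y_2y_1y_1^*y_2^*\leq g_1y_2y_2^*\leq g_1g_2\leq1/4 .
\]

\emph{Step 2. Let $t=s_1s_2$. For each $z\in Z$, the image of $c=c_k(t,t)$ in the fiber of $F_k$ at $(z,z)$ has norm less than $1$.}
Otherwise some state of that fiber takes the value $1$ at $c^*c$. Extend it to a state of $\mO_e$, with GNS vector $\eta$, and put $\xi=c\eta$. Then $\xi$ is a unit vector. For $g\in C(Z)$ we have $g\xi=g(z)\xi$ and $\la^k(g)\eta=g(z)\eta$. Moreover $\langle t\xi,\la^k(t)\eta\rangle=1$, so that $t\xi=\la^k(t)\eta$.

Define $\mu(x)=(t^*xt)(z)$ for $x\in F_{2n}$. For $x\in F_{2n-k}$ we obtain
\[
\mu(\la^k(x))=\langle t\xi,\la^k(x)t\xi\rangle=\langle\eta,\la^k(t^*xt)\eta\rangle=\mu(x).
\]
As $k$ divides $n$, it follows that $\mu(\la^n(p))=\mu(p)$ for $p=s_1s_1^*$. But $t^*pt=1$, while $t^*\la^n(p)t=s_2^*ps_2=0$. This is a contradiction.

\emph{Step 3.} Fiber norms are upper semicontinuous. By Step 2 there are $\theta<1$ and an open cover $Z_1,\dots,Z_L$ of $Z$ such that each $c_k(t,t)$ has fiber norm at most $\theta$ on each $Z_j\times Z_j$. Choose $\chi_j\geq0$ supported in $Z_j$, with $\sum\chi_j^2=1$, and put
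\[
w_j=a^{m(j-1)}\,b^m\,a^{m(L-j)}\,t^m,\qquad s=\sum_jw_j\chi_j .
\]
Since $a^*b=0$, the $w_j$ have orthogonal ranges and $s$ is an isometry. We have
\[
s^*\la^k(s)=\sum_{i,j}\chi_i\,c_k(w_i,w_j)\,\la^k(\chi_j).
\]
By (\ref{mult}), $c_k(w_i,w_j)$ is a product of contractions. For $i\neq j$ one of them is $c_k(a,b)^m$, and for $i=j$ one of them is $c_k(t,t)^m$. Therefore $\|s^*\la^k(s)\|\leq L^22^{-m}+L\theta^m$, which tends to zero as $m\to\infty$.
\end{proof}

\section{Isomorphisms of Continuous Fields of DR-Algebras.}

We prove a uniqueness and an existence statement for module morphisms, and then combine them. The analytic input is the following general fact.

\begin{prop}\label{cob}
Let $B$ be a unital properly infinite C*-algebra, $\la$ a unital endomorphism, and $u\in B$ a unitary with $[u]=0$ in $K_1(B)$. If $\la$ and $\la_u=u\la(\cdot)u^*$ are wandering, then $u$ is a norm limit of unitaries $v\la(v)^*$, with $v\in B$ unitary.
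\end{prop}

\begin{proof}
Let $\la$ act entrywise on matrices over $B_\infty=\ell^\infty(B)/c_0(B)$. Consider the C*-category whose objects are the unitaries $w$ in matrix algebras over $B$. An arrow $w\to w'$ is a rectangular matrix $x$ over $B_\infty$ with
\[
w'\la(x)=xw .
\]
Block sums are direct sums in this category.

We claim that every object $w\in M_n(B)$ admits an isometric arrow to $u$. On $M_{1,n}(B)$ define $\Lambda(x)=u\la(x)w^*$. This map preserves isometries, and $\Lambda(bx)=\la_u(b)\Lambda(x)$ for $b\in B$. Choose an isometry $r\in M_{1,n}(B)$. Given $N$, choose an isometry $s\in B$ with $\|s^*\la_u^k(s)\|\leq N^{-2}$ for $1\leq k\leq N$, and put
\[
x_N=N^{-1/2}\sum_{k=0}^{N-1}\Lambda^k(sr)=N^{-1/2}\sum_{k=0}^{N-1}\la_u^k(s)\Lambda^k(r).
\]
Then $\|x_N^*x_N-1_n\|\leq1/N$ and $\|\Lambda(x_N)-x_N\|\leq2N^{-1/2}$. So $(x_N)_N$ is the required arrow. In the same way, using $\la$ in place of $\la_u$, we get an isometric arrow $x_w:w\to1$.

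Let $D$ be the algebra of arrows $1\to1$. It is properly infinite, since $1\oplus1$ embeds in $1$. Put $p_w=x_wx_w^*\in D$. The class $[p_w]\in K_0(D)$ is additive in $w$. The projection $p_u$ is large, since $1$ embeds in $u$.

Let $\eps>0$. As $[u]=0$, there are unitaries $u_0=u\oplus1_{n-1},u_1,\dots,u_m=1_n$ in some $M_n(B)$ with $\|u_i-u_{i+1}\|<\eps$. Put
\[
w=u_0\oplus\dots\oplus u_{m-1},\qquad w'=u_1\oplus\dots\oplus u_m .
\]
Then $\|w-w'\|<\eps$ and $[p_u]-[p_w]=[1]-[p_{w'}]$. By Cuntz's theorem this common value is the class of a large projection $q\in D$. By the same theorem, $p_w\oplus q$ is equivalent to $p_u$ and $p_{w'}\oplus q$ is equivalent to $1$. In other words, there are arrows $x:w\oplus1\to u$ and $y:w'\oplus1\to1$ such that
\[
xx^*=yy^*=1,\qquad x^*x=y^*y=1_{mn}\oplus q .
\]
Thus $v=xy^*$ is a unitary of $B_\infty$, and
\[
u=x(w\oplus1)\la(x)^*,\qquad
v\la(v)^*=xy^*\la(y)\la(x)^*=x(w'\oplus1)\la(x)^* .
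\]
Hence $\|u-v\la(v)^*\|<\eps$. It remains to lift $v$ to a sequence of unitaries of $B$.
\end{proof}

\begin{cor}[Uniqueness]\label{unique}
Let $e$ be ample, and let $\Phi_0,\Phi_1:\mO(e)\to\mO(f)$ be module morphisms. If $[\Phi_1(U_e)\Phi_0(U_e)^*]=0$ in $K_1(\mO_f)$, then $\Phi_0\approx\Phi_1$.
\end{cor}

\begin{proof}
The algebra $\mO_f$ is properly infinite, since $\mO_e$ maps unitally into it. Put $W_i=\Phi_i(U_e)$, and $\la_i(x)=W_i(1_e\times x)W_i^*$ for $x\in\mO_f$. We have $\la_i\Phi_i=\Phi_i\widehat e$ on $\mO_e$, so both $\la_i$ are wandering by Prop.~\ref{wander}. Apply Prop.~\ref{cob} to $\la_0$ and $u=W_1W_0^*$. It shows that $\Ad_v(W_0)=v\la_0(v)^*W_0$ can be made arbitrarily close to $W_1$.
\end{proof}

If $e\in\gen f$, Prop.~\ref{free} allows us to define the \emph{degree} of a module morphism $\Phi:\mO(e)\to\mO(f)$. It is the unique $h\in K_0\gen f$ with $\{\Phi(U_e)\}=h\{U_f\}$. Applying $\nu$ gives
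\begin{equation}\label{deg}
1-[e]=h(1-[f]).
\end{equation}
For objects generating the same subcategory, linearity gives $\deg(\Psi\Phi)=\deg\Phi\cdot\deg\Psi$.

\begin{lem}[Existence]\label{exist}
Let $e,f$ be ample.
\begin{itemize}
\item[\rm(1)] If there is a module morphism $\mO(e)\to\mO(f)$, then $e\in\gen f$.
\item[\rm(2)] If $e\in\gen f$, every solution $h\in K_0\gen f$ of {\rm(\ref{deg})} is the degree of a module morphism.
\end{itemize}
\end{lem}

\begin{proof}
(1) Approximate a unitary of $(e,\iota)_f$ by a finite sum $\sum W_k$, where $W_k\in(ef^r,f^{r+k})$. We may take $r$ such that $\iota\prec f^r$. For a good approximation, averaging over the circle gives $\|\sum W_k^*W_k-1\|<1$. The column $(W_k)$ is then left invertible, so $e\prec ef^r\prec\bigoplus_kf^{r+k}$.

(2) In $\mO(f)$ all powers of $f$ are equivalent to $\iota$, and $\iota\oplus\iota\prec\iota$. So every object of $\gen f$ is a subobject of $\iota$ in $\mO(f)$. Choose $n\geq1$ with $\iota\prec e^n$. Tensoring $e^{n-1}\prec\iota$ on the left by $e$, we get $\iota\prec e^n\prec e$ in $\mO(f)$. Hence $e$ corresponds to a large projection of $\mO_f$.

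By (\ref{deg}), $1-[e]$ is in the range of $\nu$, so by (\ref{seq}) this projection has the class of $1$. Cuntz's theorem gives a unitary $W\in(e,\iota)_f$. Now $h\{U_f\}-\{W\}$ lies in the kernel of $\nu$, so it equals $\{u\}$ for a unitary $u\in\mO_f$. The module morphism defined by $uW$ has degree $h$.
\end{proof}

\begin{lem}\label{inverse}
Let $e,f$ be ample with $\gen e=\gen f$, and let $\Psi:\mO(f)\to\mO(e)$ be a module morphism of invertible degree. Then there is a module morphism $\Phi:\mO(e)\to\mO(f)$ of invertible degree with $\Psi\Phi\approx\id$.
\end{lem}

\begin{proof}
The element $h=(\deg\Psi)^{-1}$ solves (\ref{deg}). By Lemma~\ref{exist} there is a unitary $W\in(e,\iota)_f$ with $\{W\}=h\{U_f\}$. Then $\{\Psi(W)\}=\{U_e\}$, that is, $j[\Psi(W)U_e^*]=0$. By (\ref{seq}), $[\Psi(W)U_e^*]=i_e(\kappa)$ for some $\kappa\in K_1(A)$.

Choose a unitary $u\in\mO_f$ with $[u]=-i_f(\kappa)$, and define $\Phi$ by $\Phi(U_e)=uW$. Since $ji_f=0$, the degree of $\Phi$ is still $h$. Since $\Psi$ fixes $A$, we have $[\Psi(u)]=-i_e(\kappa)$. Hence $[\Psi\Phi(U_e)U_e^*]=0$, and Cor.~\ref{unique} applies.
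\end{proof}

\begin{thm}\label{general}
Let $e,f$ be ample objects of a strict tensor C*-category $\mT$.
\begin{itemize}
\item[\rm(1)] A module morphism $\mO(e)\to\mO(f)$ exists if and only if $e\in\gen f$ and $1-[e]=h(1-[f])$ for some $h\in K_0\gen f$.
\item[\rm(2)] A module isomorphism exists if and only if $\gen e=\gen f$ and this equation holds for some invertible $h\in K_0\gen f$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{exist} and (\ref{deg}) give (1). They also give necessity in (2), because the degree is multiplicative.

Conversely, if $h$ is invertible, Lemma~\ref{exist} provides $\Psi:\mO(f)\to\mO(e)$ of degree $h^{-1}$. Two applications of Lemma~\ref{inverse} give $\Phi$ and $\Psi'$ with $\Psi\Phi\approx\id$ and $\Phi\Psi'\approx\id$. Then $\Psi\approx\Psi\Phi\Psi'\approx\Psi'$, so $\Phi\Psi\approx\id$ as well. We conclude by Lemma~\ref{elliott}.
\end{proof}

Taking $\mT=\mC^\Omega$ and using Lemma~\ref{fibers}, we arrive at our main result.

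\begin{thm}\label{main}
Let $\mC$ be a strict tensor C*-category closed for subobjects and direct sums, $\Omega$ a compact Hausdorff space, and $e,f$ objects of $\mC^\Omega$ with ample fibers. The following are equivalent.
\begin{itemize}
\item[\rm(1)] There is an isomorphism of continuous fields $\mO_e\to\mO_f$ which extends to a module isomorphism $\mO(e)\to\mO(f)$.
\item[\rm(2)] $\gen{e_\om}=\gen{f_\om}$ for every $\om\in\Omega$, and $1-[e]=h(1-[f])$ for an invertible $h\in K_0\gen f$.
\end{itemize}
\end{thm}

For categories of representations, condition (1) has a concrete meaning. Let $G$ be a compact quantum group and $\mC$ its category of finite dimensional unitary representations. An object $e$ of $\mC^\Omega$ is a vector bundle $\mE$ with a fiberwise representation of $G$. It induces a quasi-free coaction on the field of Cuntz algebras $\mO_\mE$ \cite[\S4]{V}.

\begin{cor}\label{qg}
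Let $e,f$ be two such objects, with ample fibers and underlying bundles $\mE,\mF$. There is a $G$-equivariant isomorphism of continuous fields $\mO_\mE\to\mO_\mF$ if and only if condition {\rm(2)} of Thm.~\ref{main} holds.
\end{cor}

\begin{proof}
Suppose first that $G$ is trivial. Objects are then projections in matrix algebras over $C(\Omega)$, and $(\sigma,\tau)_\mF=\tau M_{m,n}(\mO_\mF)\sigma$. So the module morphisms are exactly the entrywise extensions of the unital $C(\Omega)$-linear morphisms $\phi:\mO_\mE\to\mO_\mF$.

For general $G$, the space $(\sigma,\tau)_f$ consists of the invariant elements of $(\sigma,\tau)_\mF$. Indeed, the inclusion is isometric by uniqueness of the norm, and averaging with the Haar state shows that its range is dense among the invariant elements.

Put $W=\phi(U_\mE)$. The elements $U_\mE\psi$, with $\psi$ a section of $\mE$, generate $\mO_\mE$, and $\phi(U_\mE\psi)=W\psi$. As $U_\mE$ is invariant, $\phi$ is equivariant if and only if $W$ is invariant, that is, $W\in(e,\iota)_f$. By Lemma~\ref{univ}, restriction is therefore a bijection from the equivariant morphisms $\phi$ onto the module morphisms $\mO(e)\to\mO(f)$. It preserves composition, so Thm.~\ref{main} applies.
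\end{proof}

For trivial $G$ this is the theorem of \cite{D1}, without metrizability. For finite $G$ and $\Omega$ a point it is the theorem of \cite{G1}, since every representation of dimension at least two is then ample by Lemma~\ref{rec}.

\begin{ex}
Let $\mC$ have conjugates and $(\iota,\iota)=\bC$. Let $e,f$ be objects over $S^{2k}$, $k\geq1$, with the same ample fiber $\rho$, and put $R=K_0\gen\rho$. Then $K_0\gen f=R\oplus Rx$, where $x$ is the Bott class and $x^2=0$. Write $[e]=[\rho]+c_ex$ and $[f]=[\rho]+c_fx$. Suppose that right multiplication by $1-[\rho]$ is injective on $R$. Then any solution of (\ref{deg}) lies in $1+Rx$ and is invertible. So the fields are module isomorphic exactly when $c_e$ and $c_f$ agree in $R/R(1-[\rho])$.
\end{ex}

\begin{ex}[One copy of $\iota$ is not enough]\label{once}
Let $g$ be an object of $\mC$ and $\mL$ a line bundle over $\Omega$. Put $e=\iota\oplus g$ and $f=\iota\oplus(\mL\otimes g)$. Then $1-[e]=[\mL]^{-1}(1-[f])$, so condition (2) of Thm.~\ref{main} holds. If $\iota\prec g$, the field $\mO_f$ is therefore module isomorphic to the trivial field $\mO_e$, for every $\mC$ and $\mL$.

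Now let $\mC$ be the category of representations of $\bT$, $g$ the identity character, and $\mL$ the Hopf bundle over $S^2$. Every power of the fiber contains $\iota$ exactly once. We show that there is no module morphism $\mO(e)\to\mO(f)$.

Let $W\in(e,\iota)_f$ be unitary. Prop.~\ref{free} does not require ampleness, so $W$ has a degree $h$ in the polynomial ring $K_0\gen f=K^0(S^2)[g]$. Equation (\ref{deg}) forces $h=[\mL]^{-1}$. All weights occurring in $\gen f$ are non-negative, so taking the part of weight zero is a tensor functor to vector bundles. It sends $e$ and $f$ to $\iota$, and $W$ to a unitary of $\mO_\iota=C(S^2\times\bT)$ of degree $[\mL]^{-1}$. But every unitary of this algebra is homotopic to a power of $U_\iota$, so its degree is an integer. This is a contradiction.
\end{ex}

\begin{ex}[Without ampleness even the fields may differ]\label{unstable}
Let $\mC$ be the category of finite dimensional Hilbert spaces graded by the free group on $a,b$. Let $\mE$ be the non-trivial bundle of rank two over $S^5$, and put $e=(\mE\otimes a)\oplus b$ and $f=a\oplus a\oplus b$. Since $\mE$ is stably trivial, $[e]=[f]$ in $K_0\gen f$.

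The algebra $\mO_e$ is the infinite tensor power over $C(S^5)$ of $(\mE,\mE)\oplus C(S^5)$. So it has $(\mE,\mE)$ as a $C(S^5)$-linear quotient. Suppose that $\mO_f=C(S^5)\otimes(M_2\oplus\bC)^{\otimes\infty}$ had this quotient too. The unit of each copy of $M_2$ is central, so it would map to $0$ or $1$. As the quotient is not commutative, some copy of $M_2$ would embed unitally. Then $\mE$ would be a sum of two line bundles, hence trivial. Thus $\mO_e$ and $\mO_f$ are not isomorphic as continuous fields.
\end{ex}

\section{Forgetting the Module Structure.}

We now consider arbitrary isomorphisms of fields. In this section $\mC$ has conjugates and $(\iota,\iota)=\bC$, the space $\Omega$ is connected, and $\om\in\Omega$ is fixed. We call an object $\rho$ of $\mC$ \emph{recurrent} if $d(\rho)>1$ and $\overline\rho\in\gen\rho$.

Let $e$ have recurrent fiber $\rho=e_\om$, and let $V\ni\iota$ be a set of representatives for the irreducible objects of $\gen\rho$. We regard objects of $\mC$ as constant objects of $\mC^\Omega$. By Lemma~\ref{fibers}, the objects of $\gen e$ are the finite sums $\bigoplus_v\mE_v\otimes v$, where the $\mE_v$ are vector bundles.

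Over a point, the bimodule in the proof of Prop.~\ref{free} is Morita equivalent to that of the graph with vertex set $V$ and $\dim(w,v\rho)$ edges from $v$ to $w$ (compare \cite{MRS}). This graph is strongly connected, because $\iota\prec v\overline v$ and $\overline v\in\gen\rho$. By Lemma~\ref{rec} it is not a single cycle. Hence $\mO_\rho$ is a Kirchberg algebra satisfying the universal coefficient theorem \cite{KPR,Kat}.

We shall use the following theorem of Dadarlat \cite[Thm.~2.7]{D2}, which relies on Kirchberg's classification. Let $B,B'$ be separable unital continuous fields of Kirchberg algebras over a finite dimensional compact metrizable space. If some unital morphism of fields $B\to B'$ is a $KK$-equivalence on every fiber, then the fields are isomorphic.

For a unital continuous field $B$ over $\Omega$, let $J_B$ be the kernel of $B\to B_\om$. We denote by $\mathrm{Inv}(B)$ the exact sequence
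\[
K_1(B_\om)\xrightarrow{\ \partial\ }K_0(J_B)\longrightarrow K_0(B)\longrightarrow K_0(B_\om),
\]
together with the class $[1]\in K_0(B)$ and the product $K^0(\Omega,\om)\times K_0(B)\to K_0(J_B)$ induced by multiplication $C_0(\Omega\setminus\{\om\})\otimes B\to J_B$. An isomorphism of invariants consists of four group isomorphisms preserving these data, with $K^0(\Omega,\om)$ held fixed.

\begin{thm}\label{plain}
Let $e,f$ be objects of $\mC^\Omega$ with recurrent fibers. Assume that $\Omega$ is metrizable and finite dimensional, or that $\gen{e_\om}$ has finitely many classes of irreducible objects. Then $\mO_e$ and $\mO_f$ are isomorphic as continuous fields if and only if $\mathrm{Inv}(\mO_e)\cong\mathrm{Inv}(\mO_f)$.
\end{thm}

\begin{proof}
Necessity is clear. Let $\alpha$ be an isomorphism of the invariants; on $K_0(\mO_e)$ it is $K^0(\Omega)$-linear. Put $B=\mO_f$, which is properly infinite by Lemmas~\ref{rec} and~\ref{fibers}. For $g\in\gen e$ we also write $[g]$ for its class in $K_0(\mO_e)$.

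\emph{Step 1. Construction of a morphism.}
Choose large projections $p_v\in B$ with $[p_v]=\alpha[v]$ and $p_\iota=1$. Setting $F(\mE\otimes v)=\mE\otimes p_v$ defines a $C(\Omega)$-linear C*-functor from $\gen e$ to the category of projections over $B$. It satisfies $[F(g)]=\alpha[g]$. If $g\neq0$, then $F(g)$ is properly infinite, and it is full because $\Omega$ is connected.

Since $[ve]=[v]$ in $K_0(\mO_e)$, Cuntz's theorem gives unitaries $W_v:F(ve)\to F(v)$. By $C(\Omega)$-linearity they extend to a natural family of unitaries $W_g:F(ge)\to F(g)$. Put $W_g^{(r)}=W_gW_{ge}\cdots W_{ge^{r-1}}$. As in Lemma~\ref{univ}, the formula
\[
t\mapsto W_\tau^{(s)}F(t)W_\sigma^{(r)*},\qquad t\in(\sigma e^r,\tau e^s),
\]
extends $F$ to the spaces $(\sigma,\tau)_e$, for $\sigma,\tau\in\gen e$. We obtain a unital morphism of fields $\phi:\mO_e\to B$ with $\phi_*[v]=\alpha[v]$. By Pimsner's exact sequence the classes $[v]$ generate $K_0(\mO_\rho)$. Hence $(\phi_\om)_*=\alpha$ on that group.

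\emph{Step 2. Correction on $K_1$.}
By (\ref{seq}) and Prop.~\ref{free}, applied over a point,
\[
K_1(\mO_\rho)\cong\{z\in K_0\gen\rho:\ z(1-[\rho])=0\}.
\]
This is a direct summand of the free abelian group $K_0\gen\rho$, because the quotient embeds in a free group. If $z=[\sigma]-[\tau]$ belongs to it, there is a unitary $t:\sigma\oplus\tau\rho\to\sigma\rho\oplus\tau$ in $\mC$. Then $z$ is represented by the unitary $tY_\om$, where
\[
Y=(1_\sigma\times U_e)\oplus(1_\tau\times U_e)^* .
\]

By excision, $\partial z$ is, up to sign, the class of $tY_\om$ in the relative group of $Q_e\to(Q_e)_\om$. The factor $Y_\om$ contributes nothing, since it lifts to the unitary $Y$. The factor $t$ comes from the relative group of $A\to A_\om$, which is $\bigoplus_VK^0(\Omega,\om)$. Therefore $\partial z$ is a finite sum of products $x_v\cdot[v]$ with $x_v\in K^0(\Omega,\om)$. On such sums $\phi_*$ agrees with $\alpha$, so
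\[
\partial(\phi_\om)_*z=\phi_*\partial z=\alpha\partial z=\partial\alpha z .
\]

Thus $\alpha-(\phi_\om)_*$ maps $K_1(\mO_\rho)$ into the image of $K_1(B)$. Lift it and extend it to a homomorphism $\beta:K_0\gen\rho\to K_1(B)$. Replace $W_v$ by $u_vW_v$, where $u_v\in p_vBp_v$ is a unitary of class $\beta[v]$. This does not affect the conclusions of Step 1. The element $(\phi_\om)_*z$ is represented by $F_\om(t)(W_\sigma\oplus W_\tau^*)_\om$, so it changes by the image of $\beta z$. Now $(\phi_\om)_*=\alpha$ on both $K$-groups.

\emph{Step 3. Conclusion.}
The transition functions of the two fields come from the unitary groups of $(e_\om,e_\om)$ and $(f_\om,f_\om)$ \cite[\S4]{V}, which are connected. So the $K$-groups of all the fibers of each field are canonically identified. Under these identifications, $\om'\mapsto(\phi_{\om'})_*x$ is locally constant for each $x$, and hence constant. By the universal coefficient theorem, every $\phi_{\om'}$ is a $KK$-equivalence. If $\Omega$ is metrizable and finite dimensional, Dadarlat's theorem completes the proof.

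Suppose instead that $V$ is finite. The algebra $C(\Omega)$ is the inductive limit of its finitely generated unital subalgebras $C(\Omega')$, and each $\Omega'$ is a connected compact subset of a Euclidean space. The objects $e,f$ are defined over some $\Omega'$, and $B$ is the inductive limit of the corresponding DR-algebras. After enlarging $C(\Omega')$, we can perturb the finitely many $p_v$ and $W_v$ so that they too are defined over $\Omega'$. A small perturbation does not change $(\phi_\om)_*$. The previous case gives an isomorphism over $\Omega'$, which we pull back to $\Omega$.
\end{proof}

\begin{ex}
Theorems~\ref{main} and~\ref{plain} classify different relations. Let $\rho$ be the defining representation of $SU(2)$ and $\mL$ the Hopf bundle over $S^2$. Put $e=\rho$ and $f=\mL\otimes\rho$. Then $K_0\gen f$ is the polynomial ring $K^0(S^2)[\rho]$. Substituting $[\mL]^{-1}$ for the variable shows that (\ref{deg}) has no solution, so there is no module morphism.

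On the other hand, by Pimsner's sequence the inclusions of $C(S^2)$ in $\mO_e$ and in $\mO_f$ induce isomorphisms in $K$-theory, both globally and on the fiber. So both invariants are isomorphic to $\mathrm{Inv}(C(S^2))$, and the fields are isomorphic.
\end{ex}

\section{Final Remarks.}

Examples~\ref{once} and~\ref{unstable} show that Thm.~\ref{main} cannot be extended to all objects. They leave open whether it holds for some classes of objects that are not ample. A natural case is $\mE\otimes g$, with $g$ the identity character of $\bT$ and $\mE$ of rank at least two. Module isomorphisms are then the grading preserving isomorphisms of the algebras $\mO_\mE$, studied in \cite{V2}. Our method does not reach this case, because the DR-algebra is stably finite.

\bigskip

Thm.~\ref{plain} is less general than Thm.~\ref{main}. We do not know whether it remains true when $\Omega$ is infinite dimensional and $V$ is infinite. Nor have we classified arbitrary isomorphisms of fields whose fibers are not simple. For ample objects of that kind, Thm.~\ref{main} gives a sufficient condition.

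\end{document}
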